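\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\renewcommand{\theequation}{\arabic{section} - \arabic{equation}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cV}{\mathcal{V}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{titlepage}
\begin{center}
{\bf Singletons, Conserved Charges and Matrix Theory}\\
\vspace{1cm}
{\bf Abstract}
\end{center}
We prove an exact finite $n$ form of the proposal of G\"unaydin and Minic that $U(n)$ Matrix theory is a quantum mechanics of $OSp(16/2,R)$ singletons, and we classify the polynomial symmetries of the theory at large $n$. For every $n\geq4$ the interacting theory, with its Hamiltonian, sixteen supercharges and rotation group, is unitarily equivalent to the singleton Fock space without its vacuum. The rotation group $Spin(9)$ then lies inside the R-symmetry. The resulting conformal generators are necessarily non-polynomial: for every $n\geq2$ no polynomial in the matrices, of any degree, acts as a dilatation. At large $n$ we prove a theorem of Coleman-Mandula type. Every conserved charge or dynamical symmetry of weight at most $n-1$, single-trace or multi-trace, is a polynomial in the super-Galilei generators. In the planar limit the same holds at every weight. We also point out that $OSp(16/2,R)$ is not a subsupergroup of $OSp(1/32,R)$.
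\end{titlepage}

\section{Introduction}

In 1963 Dirac found the singleton representations of the anti-de Sitter group \cite{dirac}, and fifteen years later Flato and Fronsdal built the massless particles out of pairs of them \cite{ff}. In the intervening years Coleman and Mandula, and then Haag, {\L}opusza\'nski and Sohnius, showed how few symmetries an interacting relativistic theory can have \cite{cm}. In the late eighties $N=16$ Yang-Mills quantum mechanics appeared as a regularization of the supermembrane \cite{dwhn} and its spectrum was found to be continuous \cite{dwln}. In 1996 it became the Matrix theory of $n$ $D0$-branes \cite{bfss}.

G\"unaydin and Minic \cite{gm} observed that the $128+128$ states of a $D0$-brane match the singleton supermultiplet of $OSp(16/2,R)$. They proposed on this basis that Matrix theory becomes a conformally invariant singleton quantum mechanics as $n\to\infty$. The supergravity description of $D0$-branes was found to have only a generalized conformal symmetry, under which the coupling constant changes \cite{gen}. Models with true $OSp(16/2,R)$ invariance have been constructed \cite{osp}, but their Hamiltonians are not that of Matrix theory. Very recently proofs have appeared of the uniqueness of the threshold bound state, of the existence of positive eigenvalues for $SU(2)$ \cite{openai}, and of asymptotic completeness at finite $n$ \cite{qi}. The positive eigenvalues exclude a unitary scale symmetry of the relative motion of two $D0$-branes. None of these works determines the symmetries of the theory for general or large $n$.

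On the algebraic side, Movshev \cite{mov} and Herscovich and Solotar \cite{hs} showed that the outer derivations of the bosonic Yang-Mills algebra are scaling, translations and rotations. The cohomology of the supersymmetric algebra was studied by Movshev and Schwarz \cite{ms}. These are the closest predecessors of our work. They concern the classical equations of motion and transformations of single-trace type.

By a polynomial operator we shall mean a gauge invariant polynomial in the matrices $X$, their momenta $P$ and the fermions $\theta$, acting on gauge singlets. We give $X,\theta,P$ the weights $1,\frac32,2$. Below we list our results, all of which concern the quantum theory:

\medskip
I) All conserved charges and dynamical symmetries of weight at most $n-1$ are polynomials in the super-Galilei generators. No further polynomial symmetry, of any weight, emerges in the planar limit.

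\medskip
II) For every $n\geq2$, and without any bound on the weight, no non-zero polynomial in $H$ has the form $[H,D]$ with $D$ a polynomial operator.

\medskip
III) For every $n\geq4$ Matrix theory is nevertheless unitarily equivalent to the second quantized singleton theory of $OSp(16/2,R)$.

\medskip
Thus the singleton description is exact and needs no large $n$ limit, while its conformal generators cannot be polynomial even in that limit. The list of classical conserved single traces, which we obtain on the way, is the Hamiltonian counterpart of the results of \cite{mov,hs,ms}, and we claim no priority for it. To our knowledge I, II and III are new.

\section{Singleton Supermultiplets of $OSp(16/2,R)$ and the Operators of Matrix Theory}

The singleton supermultiplet \cite{gst} is built from one canonical pair $(y,p)$ and sixteen matrices $\gamma_\alpha$ on $\C^{256}$, with $\{\gamma_\alpha,\gamma_\beta\}=2\delta_{\alpha\beta}$ and chirality $\gamma_{17}$. Its Hilbert space $\cS$ consists of the functions with $f(-y)=\gamma_{17}f(y)$. The odd generators are
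\begin{equation}
Q_\alpha=\gamma_\alpha p/\sqrt2,\qquad S_\alpha=\gamma_\alpha y/\sqrt2 .
\end{equation}
They close on $SO(16)$ and on the $Sp(2,R)$ generated by $H=p^2/2$, $y^2/2$ and $D=(yp+py)/4$, where $i[H,D]=H$. Restricting the Fourier transform to $p>0$ we obtain
\begin{equation}\label{single}
\cS=\C^{256}\otimes L^2(\R_+,dE),\qquad H=E,\qquad Q_\alpha=\gamma_\alpha\sqrt E .
\end{equation}
We embed $Spin(9)$ in $Spin(16)$ by its spinor representation, so that $\C^{256}={\bf 44}\oplus{\bf 84}\oplus{\bf 128}$.

In \cite{gm} this superalgebra was taken to be a subalgebra of $OSp(1/32,R)$, but that is not possible. The anticommutator of two odd elements of $OSp(1/32,R)$ is their symmetric product in $\Sym^2\R^{32}$. It vanishes only if one of them does, whereas $\{Q_1,Q_2\}=0$. (See \cite{ks} for a similar conclusion about the $AdS_5$ superalgebra.) We shall not need such an embedding.

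Matrix theory has hermitian $n\times n$ matrices $X_a,P_a$ ($a=1,\dots,9$) and $\theta_\alpha$ ($\alpha=1,\dots,16$), with
\[
[X_{a,ij},P_{b,kl}]=i\delta_{ab}\delta_{il}\delta_{jk},\qquad
\{\theta_{\alpha,ij},\theta_{\beta,kl}\}=\delta_{\alpha\beta}\delta_{il}\delta_{jk}.
\]
With real symmetric gamma matrices $\Gamma^a$ and Weyl ordering,
\begin{align}
H&=\Tr\left(\tfrac12P_aP_a-\tfrac14[X_a,X_b]^2+\tfrac12\theta\Gamma^a[X_a,\theta]\right),\nonumber\\
Q&=\Tr\left(P_a\Gamma^a\theta+\tfrac i2[X_a,X_b]\Gamma^{ab}\theta\right),\label{model}\\
G&=i[X_a,P_a]+\theta_\alpha\theta_\alpha .\nonumber
\end{align}
The Hilbert space $\cH_n$ consists of the singlets, which are annihilated by $G$. On it $\{Q_\alpha,Q_\beta\}=2\delta_{\alpha\beta}H$. Real combinations of the $Q_\alpha$, and their squares, are essentially self-adjoint on smooth singlets of compact support \cite{chernoff}. We identify polynomial operators that agree on these states. The super-Galilei generators are
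\begin{equation}\label{gal}
\Tr X_a,\quad \Tr\theta_\alpha,\quad \Tr P_a,\quad J_{ab},\quad Q_\alpha,\quad H,
\end{equation}
where $J_{ab}$ generates $Spin(9)$. Their weights are $1,\frac32,2,3,\frac72,4$. All of them commute with $H$, except that $i[H,\Tr X_a]=\Tr P_a$.

A contraction lowers the weight by three. The part of highest weight of an operator is therefore a classical polynomial, its symbol. On symbols $i[H,\cdot\,]$ acts as the derivation
\begin{equation}\label{eom}
\partial X_a=P_a,\quad \partial P_a=-[X_b,[X_b,X_a]]+\theta\Gamma^a\theta,\quad
\partial\theta=-i\Gamma^a[X_a,\theta].
\end{equation}
It raises the weight by one, and $\partial G=0$.

To handle the Gauss law we use the following lemma, which is a form of a standard argument about moment maps \cite{moment}.

\medskip
{\bf Lemma.} {\it Let $g=M(s)q+b(\vartheta)$ be $m$ polynomials in commuting variables $s\in\C^N$, $q\in\C^k$ and anticommuting variables $\vartheta$, with $b$ quadratic. Suppose that the pairs $(s,c)$ with $c\neq0$ and $c^TM(s)=0$ form a set of dimension less than $N$. Then a polynomial $f$ lies in the ideal $(g)$ if $\Delta f\in(g)$ for some non-zero polynomial $\Delta(s)$. It also lies in $(g)$ if it vanishes on all Grassmann valued solutions of $g=0$ with $s$ in a non-empty open subset of $\R^N$.}

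\medskip
Indeed, the locus where $M$ has corank $r\geq1$ has dimension less than $N-r$. The zeros of $g^0=Mq$ above it thus have dimension less than $N+k-m$, and contain no component of the zero set. The other zeros form a vector bundle. So $g^0$ defines an irreducible complete intersection on which $\Delta$ is not identically zero. By the unmixedness theorem $\Delta$ is not a zero divisor modulo $(g^0)$. The relations among the $g^0_i$ are generated by the trivial ones, and these hold for the $g_i$ as well. Hence the term of lowest order in $\vartheta$ of any element of $(g)$ lies in $(g^0)$. If $\Delta f\in(g)$, the lowest term of $f$ is therefore in $(g^0)$. We remove it by subtracting an element of $(g)$ and continue until nothing is left. For the last assertion take $\Delta$ to be a non-zero maximal minor of $M$ and eliminate $m$ of the $q$'s. This gives $\Delta^\ell f\in(g)$ for some $\ell$.

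For $n\geq2$ the lemma applies to the $n^2-1$ components of $G$, with $s=X$ and $q=P$. Here $c$ is a non-zero traceless matrix commuting with all $X_a$. Its conjugacy class has some dimension $o\geq2(n-1)$, and the matrices with given $o$ form a set of dimension at most $o+n-1$. The pairs $(X,c)$ thus have dimension at most $9(n^2-o)+o+n-1<9n^2$.

Suppose now that a polynomial $A$ in the operators $X,P,\theta$ annihilates all singlets. Where a maximal minor $\Delta(X)$ is non-zero we can eliminate $n^2-1$ momenta in favour of $G$. This gives $A=A'+\sum B_{ij}G_{ji}$, with powers of $\Delta$ in the denominators and with no increase of weight. The operator $A'$ differentiates only along slices transverse to the gauge orbits. These are free orbits of $U(n)/U(1)$, so a singlet is locally arbitrary on a slice, and $A'=0$. By the lemma the symbol of $A$ lies in $(G)$. Induction on the weight then gives
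\begin{equation}\label{ideal}
A=\sum B_{ij}G_{ji}
\end{equation}
with polynomial $B_{ij}$, no term having higher weight than $A$.

Let $\cN$ be the space of formal traces of non-empty words in $X,P,\theta$, modulo graded cyclicity and modulo all $\Tr(G\Phi)$, where $\Phi$ is a combination of words. Invariants of $n\times n$ matrices are polynomials in traces, covariants are combinations of words with invariant coefficients, and there are no trace relations with at most $n$ letters \cite{procesi}. These facts extend to Grassmann entries by polarization. The number of letters never exceeds the weight. Together with (\ref{ideal}) and averaging over the gauge group this shows that
\begin{equation}\label{stable}
\frac{\mbox{polynomial operators of weight}\leq w}{\mbox{polynomial operators of weight}<w}
\;\cong\;\Sym(\cN)_w\qquad(w\leq n).
\end{equation}
Here $\Sym$ is the graded symmetric algebra and the subscript denotes the weight.

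\section{Single Traces, Conserved Charges and $D0$-branes}

Let $\cG\subset\cN$ be the span of (\ref{gal}). Let $\cT\supset\cG$ be the space of single traces annihilated by some power of $\partial$. In this section we prove:

\medskip
{\bf A single trace whose dependence on time is polynomial is a linear combination of the super-Galilei generators, that is, $\cT=\cG$.}

\medskip
For $F\in\cN$ let $\bar F(x,p,\theta)$ be its value on $1\times1$ matrices, which describe one $D0$-brane. Note that $\bar F$ determines the words of length one and two in $F$. The main step is to show that
\begin{equation}\label{inj}
\partial F=0\ \mbox{ and }\ \bar F=0\quad\Longrightarrow\quad F=0 .
\end{equation}
We may assume that $F$ has a definite weight $w$, and we write $\partial F=\Tr(G\Phi)$ for a representative. If $w<3$ there are no longer words. If $w=3$ then $F$ is cubic in $X$ and $\Phi=b\cdot X$. The terms $\theta\theta X$ force $b=0$, and putting $P=X$ gives $F=0$. So let $w>3$.

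\medskip
{\it Two $D0$-branes.} Take $2\times2$ matrices $(X,P,\theta)$ with diagonal entries $(x_i,p_i,0)$, where $x_i,p_i\in\R^9$. Put $r=x_1-x_2\neq0$ and $v=p_1-p_2$. Call the $12$ entry $u=(y,\pi,\psi)$ and the $21$ entry $u'$. Then
\begin{equation}\label{pair}
G_{11}=-G_{22}=\langle u,u'\rangle\equiv i(y\cdot\pi'-\pi\cdot y')+\psi\cdot\psi' .
\end{equation}
We impose the off-diagonal Gauss laws, namely $r\cdot\pi=v\cdot y$ and the same for $u'$. Let $B(u,u')$ be the part of $F$ bilinear in $u$ and $u'$. As $\bar F=0$, changes of the diagonal entries induced by $u,u'$ do not contribute at this order. Hence $B$ is invariant under the linearized gauge transformations $u\to u+c\,(r,v,0)$, and likewise for $u'$. Along the linearized motion it satisfies
\begin{equation}\label{Bdot}
\dot B=\big(\bar\Phi(x_1,p_1,0)-\bar\Phi(x_2,p_2,0)\big)\langle u,u'\rangle .
\end{equation}

In the gauge $r\cdot y=0$ the modes of the stretched string form the bundle $W=r^\perp\oplus r^\perp\oplus\C^{16}$, with coordinates $(y,\pi_\perp,\psi)$. Let $\nabla$ be the connection on $W$ given by orthogonal projection. Both the longitudinal part of $\pi$ and the compensating gauge transformation are $O(v)$. They enter the transverse equations only at order $v^2$, so that
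\begin{equation}
\nabla_tu=Lu+O(v^2),\qquad L(y,\pi_\perp,\psi)=(\pi_\perp,\,-r^2y,\,-i\,r\cdot\Gamma\psi).
\end{equation}
The operator $L$ is diagonalizable, with eigenvalues $\pm i|r|$ and eigenspaces $W^\pm$. The pairing (\ref{pair}) is non-degenerate on these modes and conserved. We can therefore write $B=\langle fu,u'\rangle$, where $f=f_0+f_1+\dots$ is an endomorphism of $W$ expanded in powers of the $p_i$.

At order zero (\ref{Bdot}) says that $[f_0,L]$ is a multiple of the identity. Being traceless it vanishes, so $f_0$ preserves $W^\pm$. At first order we find
\begin{equation}
\nabla f_0+[f_1,L]=\alpha\,{\bf 1},\qquad
\alpha=\phi(x_1)\cdot dx_1-\phi(x_2)\cdot dx_2 .
\end{equation}
Here $\phi(x)\cdot p$ is the part of $\bar\Phi(x,p,0)$ linear in $p$, and we have written $dx_i$ for $p_i$. Projecting on $W^\pm$ removes $f_1$ and gives $\nabla^\pm f_0=\alpha\,{\bf 1}$ for the projected connections. Their curvatures then obey $[R^\pm,f_0]=d\alpha\,{\bf 1}$, and the trace shows that both sides vanish.

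Each of $W^\pm$ is the sum of the tangent bundle and a half-spinor bundle of the sphere $S^8$ of directions of $r$. The projected connections are the usual ones, apart from the exact term $d|r|/2|r|$ on the bosons. Their curvatures span $so(8)$ acting in ${\bf 8}_v\oplus{\bf 8}_s$ or ${\bf 8}_v\oplus{\bf 8}_c$. By Schur's lemma $f_0$ is a scalar on each of the four summands, and each scalar has differential $\alpha$.

Since $\alpha$ is closed, $\alpha=d(c(x_1)-c(x_2))$, where $c$ is zero or a homogeneous polynomial of degree $w-3$. The four scalars differ from $c(x_1)-c(x_2)$ by constants. They are homogeneous of degree $w-3>0$, so the constants vanish. We now replace $F$ by the equivalent representative $F-\Tr(G\,c(X))$, with any ordering of $c(X)$. By (\ref{pair}) we then have
\begin{equation}\label{Bzero}
B(u,u')=0\qquad\mbox{when}\quad p_1=p_2=0,\quad r\cdot\pi=r\cdot\pi'=0 .
\end{equation}

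\medskip
{\it Polygons of $D0$-branes.} Next we combine Poincar\'e's non-resonance argument with nilpotent amplitudes, in the spirit of the perturbiner expansion \cite{rs}. Fix $j\geq3$ and distinct points $x_1,\dots,x_j\in\R^9$, and write $x_{il}=x_i-x_l$. We call the points non-resonant if
\begin{equation}\label{nonres}
\pm|x_{i_1i_2}|\pm|x_{i_2i_3}|\pm\dots\pm|x_{i_ki_1}|\neq0
\end{equation}
for all signs and all polygons $i_1<\dots<i_k$ with $k\geq3$. This condition is open, dense and scale invariant.

Let $d(i,l)\in\{1,\dots,j\}$ equal $l-i$ modulo $j$, and let $t$ be a parameter with $t^{j+1}=0$. Consider $j\times j$ matrices $(X,P,\theta)$ with entries $t^{d(i,l)}u_{il}$, to which we add ${\rm diag}(x_i)$ in $X$. For $i\neq l$ the Gauss law $G_{il}=0$ expresses $x_{il}\cdot\pi_{il}$ through products of entries with smaller $d$. It can thus be solved recursively. The solutions form a space $Z$, whose coordinates are the $u_{il}$ with the longitudinal parts of the off-diagonal $\pi_{il}$ omitted. Both $\partial$ and conjugation by $1+c\,t^{d(i,l)}e_{il}$, where $e_{il}$ is a matrix unit, preserve $Z$. On $Z$ we have $G=O(t^j)$ and $\partial\Phi=O(t)$, so that $\partial^2F=\Tr(G\,\partial\Phi)=0$.

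Let $\hat F$ be the coefficient of $t^j$ in $F$ on $Z$. It is a sum over polygons that wind once around the cycle $1,\dots,j$, each term being multilinear in the coordinates attached to the sides. Terms with one side vanish because $\bar F=0$. Terms with two sides vanish by (\ref{Bzero}).

Suppose that $\hat F\neq0$, and let $\hat F_k$ be its part of lowest degree $k\geq3$. Gauge invariance at lowest order makes $\hat F_k$ independent of the longitudinal $y_{il}$. It is therefore a sum of multilinear forms on the spaces $W$ of the sides. The equation $\partial^2\hat F=0$ gives $L^2\hat F_k=0$, where $L$ acts on each side in turn. But on these forms $L$ is diagonalizable, and its eigenvalues are $i$ times the non-zero numbers (\ref{nonres}). This contradiction shows that $\hat F=0$.

Now keep only the entries $u_i\equiv u_{i,i+1}$, with $i$ taken modulo $j$. Such a configuration lies in $Z$ if
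\begin{equation}\label{ring}
x_{i,i+1}\cdot\pi_i=0,\qquad \langle u_i,u_{i+1}\rangle=0 .
\end{equation}
We replace $x$ by $\lambda x$ and let $\lambda\to0$. Only words of length $j$ survive. They give a multilinear form $F^{(j)}(u_1,\dots,u_j)$, which must therefore vanish on (\ref{ring}).

The first condition in (\ref{ring}) is harmless. For a non-resonant $x$ choose solutions $\pi_i\neq0$ that are real and not all parallel. The $j$ conditions are then independent linear equations for $x$, so every nearby $\pi$ also admits a non-resonant $x$. Hence $F^{(j)}$ vanishes on all solutions of $\langle u_i,u_{i+1}\rangle=0$ with $\pi$ in an open subset of $\R^{9j}$.

We apply the lemma with $s=\pi$ and $q=y$. The condition $c^TM=0$ reads $c_i\pi_{i+1}=c_{i-1}\pi_{i-1}$. If $c$ has $\ell\geq1$ non-zero entries, this $j\times j$ system has at least $\ell$ non-zero columns and at most two entries in each row. Its rank is at least $\ell/2$, so the pairs $(\pi,c)$ have dimension at most $\ell+9(j-\ell/2)<9j$. It follows that
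\begin{equation}
F^{(j)}=\sum_i\langle u_i,u_{i+1}\rangle\,h_i ,
\end{equation}
where $h_i$ may be taken multilinear in the remaining $u$'s. Read each multilinear monomial as a word, in the order $u_1,\dots,u_j$, and take its trace. The left side becomes $j$ times the part of $F$ of length $j$. The right side takes the form $\Tr(G\Phi')$. As $j\geq3$ was arbitrary, (\ref{inj}) is proved.

\medskip
{\it One $D0$-brane.} By applying (\ref{inj}) to the last non-zero $\partial^kF$ we see that $F\mapsto\bar F$ is injective on $\cT$. It remains to show that $\bar\cT=\bar\cG$. In this argument we adjoin the constants to both spaces.

Shifts of $X,P,\theta$ by multiples of the unit matrix leave $G$ unchanged. The shifts of $X$ and $\theta$ commute with $\partial$, and the commutator of $\partial$ with a shift of $P$ is a shift of $X$. Thus $\bar\cT$ is closed under partial derivatives. Suppose that $q\in\bar\cT$ has the lowest weight among homogeneous elements outside $\bar\cG$. Its first derivatives lie in $\bar\cG$, so it has degree at most three. The derivatives of its cubic part $q_3$ are combinations of
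\begin{equation}\label{quad}
x_ap_b-x_bp_a+{\rm const}\cdot\theta\Gamma_{ab}\theta,\qquad (p\cdot\Gamma\theta)_\alpha,\qquad p^2 .
\end{equation}
No terms $xx$ or $x\theta$ occur here, so $x$ can enter $q_3$ only as $(b\cdot x)p^2$. The derivative $2(b\cdot x)p_a$ must be antisymmetric in $x$ and $p$, which gives $b=0$. The first expression in (\ref{quad}) is then absent, and with it all terms $\theta\theta$. Hence $q_3=p^2\,\epsilon\cdot\theta+C(p)$. The derivative $2p_a\,\epsilon\cdot\theta$ involves only one component of $p$, which forces $\epsilon=0$. Finally $\partial C/\partial p_a=b_ap^2$ is integrable only for $b=0$. So $q_3=0$, and after subtracting linear terms we may take $q$ to be quadratic.

Let $F\in\cT$ have $\bar F=q$, and assume first that $F$ is conserved. Then $p\cdot\partial_xq=0$. This excludes terms $xx$ and $x\theta$ and makes the terms $xp$ antisymmetric. Three cases remain.

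i) $w=3$. After subtracting rotation generators, $F$ equals $\Tr\theta N\theta$ plus a cubic in $X$, with $N$ antisymmetric. The terms $X\theta\theta$ of $\partial F=\Tr(G\,b\cdot X)$ give $2i[N,\Gamma^a]=b_a{\bf 1}$. The trace gives $b=0$. Then $N$ commutes with all $\Gamma^a$, so $N=0$.

ii) $w=\frac72$. Here $F=\Tr(P_a\,k^a\cdot\theta+X_aX_b\,\tau^{ab}\cdot\theta)$ and $\Phi=\epsilon\cdot\theta$. The coefficients of $\Tr P_aX_b\theta$ and $\Tr X_aP_b\theta$ give
\begin{equation}
\tau^{ab}-ik^a\Gamma^b=-i\delta^{ab}\epsilon,\qquad \tau^{ab}+ik^b\Gamma^a=i\delta^{ab}\epsilon .
\end{equation}
Subtracting them at $a=b$ we get $k^a=\epsilon\Gamma^a$, so that $q=\epsilon\cdot\bar Q$.

iii) $w=4$. Here $q$ is a quadratic form in $p$. For orthonormal $e,e'\in\R^9$ and Pauli matrices $\sigma_1,\sigma_2$, the ansatz $X=\xi e\sigma_1+\zeta e'\sigma_2$, $\theta=0$ satisfies the Gauss law. It reduces (\ref{eom}) to
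\begin{equation}\label{xy}
\ddot\xi=-4\zeta^2\xi,\qquad\ddot\zeta=-4\xi^2\zeta .
\end{equation}
Traces of three such matrices vanish, so $F=2q(e)\dot\xi^2+2q(e')\dot\zeta^2+U(\xi,\zeta)$. This is conserved only if $q(e)\xi\zeta^2d\xi+q(e')\xi^2\zeta\,d\zeta$ is closed, that is, if $q(e)=q(e')$. Hence $q$ is a multiple of $p^2$.

In each case $q\in\bar\cG$, so by injectivity a conserved $F$ with quadratic $\bar F$ is a combination of $J$, $Q$ or $H$. If $F$ is not conserved, this applies to its last non-zero derivative, which has the form $\partial F'$. That derivative cannot be a rotation generator, since $p\cdot\partial_x$ of a term $xx$ is symmetric. It cannot be $\epsilon\cdot Q$, since $F'$ would be $\Tr(X_a\epsilon\Gamma^a\theta)$, whose derivative has $-i$ in place of the $i/2$ in (\ref{model}). It cannot be $H$, since a time derivative averages to zero on the periodic solution $\xi=\zeta$ of (\ref{xy}). Therefore no such $q$ exists, and $\cT=\cG$.

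\section{Conserved Charges, Dilatations and Matrix Theory}

A conserved charge spans a space that is mapped into itself by commutation with $H$. So do the generators of any Lie superalgebra containing $H$, such as a conformal or spectrum generating algebra. Our first result covers both cases.

\medskip
{\bf I. Let $\cV$ be a linear space of polynomial operators of weight at most $n-1$, with $[H,\cV]\subset\cV$. Then every element of $\cV$ is a polynomial in the super-Galilei generators. In the planar limit the same is true for every invariant space of bounded weight.}

\medskip
We begin with a convenient basis of $\cN$. If $\partial F\in\cG$ then $F\in\cT=\cG$, so $\partial$ is injective on $\cN/\cG$. Choose homogeneous elements $f_s$ that form a basis of a complement of $\cG+\partial\cN$. The $\partial^mf_s$ ($m\geq0$) together with (\ref{gal}) then form a basis of $\cN$. They span it by induction on the weight, and they are independent by injectivity.

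An element $A\in\Sym(\cN)$ outside $\Sym(\cG)$ depends on some $\partial^mf_s$. Take $m$ maximal for this $s$. Then $\partial A$ contains $\partial^{m+1}f_s$, multiplied by the non-zero derivative of $A$ with respect to $\partial^mf_s$. Hence
\begin{equation}\label{injS}
\partial\ \mbox{ is injective on }\ \Sym(\cN)/\Sym(\cG),
\end{equation}
where the quotient is one of vector spaces.

To a basis element $f$ of weight $w$ we assign the operator $n^{-1-w/3}f$, using a fixed Weyl ordered representative. This is the 't Hooft normalization. To a monomial we assign the graded symmetrized product of these operators. By (\ref{stable}) this identifies $\Sym(\cN)$ with the polynomial operators in weights up to $n$. In weights up to $n-1$ the time derivative becomes a linear map
\begin{equation}\label{delta}
\delta_n\equiv n^{-1/3}\,i[H,\cdot\,]=\partial+\mbox{terms of lower weight}.
\end{equation}
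On $\Sym(\cG)$ it equals $\partial$ exactly, since the operators (\ref{gal}) obey their classical equations of motion.

The lower terms in (\ref{delta}) are Wick contractions. They arise from the commutator, from reordering, and from moving factors $G$ to the right. Each contraction lowers the weight by three and changes the number of traces by one, if $\Tr1=n$ is counted as a trace. In our normalization it thus carries a factor $1$ or $n^{-2}$. So $\delta_n$ has a limit $\delta_\infty$, defined on all of $\Sym(\cN)$, with the same two properties. This is the time derivative of the planar theory, and invariance in the planar limit means invariance under $\delta_\infty$.

Now let $\delta$ be $\delta_n$ or $\delta_\infty$. By (\ref{injS}) and (\ref{delta}) it raises the top weight of every non-zero element of $\Sym(\cN)/\Sym(\cG)$ in its domain by exactly one. If the image of $\cV$ in this quotient were non-zero, an element of maximal weight would be mapped out of it. This proves I.

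In particular the planar theory has no polynomial dilatation generator. If $\delta_\infty D=H$, then $D$ and $H$ span an invariant space, so $D\in\Sym(\cG)$. But then $\delta_\infty D$ lies in the ideal generated by the $\Tr P_a$, which does not contain $H$.

At finite $n$ there remain operators of high weight, for which trace relations matter. For the dilatation we can remove the bound on the weight by a different method.

\medskip
{\bf II. Let $n\geq2$. If $[H,D]=f(H)$ for a polynomial operator $D$ and a polynomial $f$, then $f=0$. In particular $H$ is not the time translation of any $Sp(2,R)$, and hence of any $OSp(16/2,R)$, generated by polynomial operators.}

\medskip
We use an analogue of the Harish-Chandra projection, a construction familiar for quantized algebras with a torus action \cite{blpw}. Grade the entries of $X,P,\theta$ by their charge under $J_{12}$. The positive ones are those of $X_1+iX_2$, of $P_1+iP_2$ and of half of the fermions. The negative ones are their adjoints. The neutral ones are those of $X_a,P_a$ with $a\geq3$. Order each monomial with its negative factors on the left and its positive factors on the right. Let $\rho(A)$ be the sum of those terms of $A$ that contain no charged factor after this ordering.

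If $A$ is neutral, every term of $A-\rho(A)$ begins with a negative factor and ends with a positive one. It follows that
\begin{equation}\label{hom}
\rho(AB)=\rho(A)\rho(B)\qquad\mbox{if $A$ or $B$ is neutral.}
\end{equation}
Both $G$ and $H$ are neutral, and $\rho$ commutes with gauge transformations. An ordering term in $\rho(G)$ would be an invariant vector of $su(n)$. The image of the Yukawa term would be an invariant linear function of the traceless $X_a$. Both therefore vanish. The remaining terms of $H$ involve only commuting factors. Hence $\rho(G)$ is the Gauss operator of the purely bosonic model with seven matrices, and $\rho(H)$ is its Hamiltonian:
\begin{equation}
\rho(H)=\Tr\Big(\tfrac12\sum_{a\geq3}P_a^2-\tfrac14\sum_{a,b\geq3}[X_a,X_b]^2\Big)=\tfrac12p^2+H_7 .
\end{equation}
Here $p$ is the normalized centre of mass momentum and $H_7$ acts on traceless matrices.

The zero point energy of the bosonic model is not cancelled. It is known that $H_7\geq c(-\nabla^2+|X|)$ for some $c>0$, so that $H_7$ has compact resolvent \cite{simon}. It thus has infinitely many distinct eigenvalues $E$ with normalized singlet eigenfunctions $\Psi_E$. The same lower bound gives exponential decay of $\Psi_E$ by Agmon's estimate \cite{agmon}. As the potential is polynomial, elliptic estimates show that $\Psi_E$ is a Schwartz function.

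For an operator $C$ of the centre of mass let $\varepsilon(C)$ be the value of its Weyl symbol at $x=p=0$. Then $\varepsilon([p^2,C])=0$, and $\varepsilon(p^{2k})=0$ for $k\geq1$. Define
\begin{equation}
\omega_E(A)=\big\langle\Psi_E,\,(\varepsilon\otimes1)\big(\rho(A)\big)\,\Psi_E\big\rangle .
\end{equation}
By (\ref{ideal}) and (\ref{hom}) this depends only on the action of $A$ on the singlets of Matrix theory. By (\ref{hom}) we also have $\omega_E([H,D])=0$ and $\omega_E(f(H))=f(E)$. So $f$ has infinitely many zeros, which proves II.

\section{Singletons and Matrix Theory}

We now drop the requirement that the generators be polynomial. Let
\begin{equation}
\mathcal F=\bigoplus_{k\geq1}\Sym^k\cS
\end{equation}
be the Hilbert space of all states with at least one singleton. The generators of $OSp(16/2,R)$ act on it additively.

\medskip
{\bf III. For every $n\geq4$ there is a unitary map from $\cH_n$ onto $\mathcal F$ which carries the Hamiltonian and the sixteen supercharges of Matrix theory to the generators $H$ and $Q_\alpha$ of $OSp(16/2,R)$, and the rotation group to the subgroup $Spin(9)$ of the R-symmetry.}

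\medskip
We shall bring both sides to the form
\begin{equation}\label{normal}
\C^{256}\otimes L^2(\R_+,dE)\otimes\cK,\qquad H=E,\qquad Q_\alpha=\gamma_\alpha\sqrt E .
\end{equation}
Here $Spin(9)$ acts on the first and last factors, and $\cK$ contains each of its irreducible representations with countably infinite multiplicity. We use the following observation. If $\gamma_\alpha$ and $\gamma'_\alpha$ are two mutually anticommuting sets of Clifford generators, a $Spin(9)$ invariant unitary operator $\exp(\pm\frac\varphi2\gamma_\alpha\gamma'_\alpha)$ with $\tan\varphi=\sqrt{E'/E}$ effects
\begin{equation}\label{rot}
\sqrt E\,\gamma_\alpha+\sqrt{E'}\,\gamma'_\alpha\ \longrightarrow\ \sqrt{E+E'}\,\gamma_\alpha .
\end{equation}

By (\ref{single}), a state of $k$ singletons is a function of $E_1>\dots>E_k>0$ with values in $(\C^{256})^{\otimes k}$. Applying (\ref{rot}) $k-1$ times gives $H$ and $Q_\alpha$ the form (\ref{normal}). The last factor consists of functions of the ratios $E_i/E$ with values in $(\C^{256})^{\otimes(k-1)}$. The representation $\C^{256}$ of $Spin(9)$ is faithful and self-dual, so each irreducible representation occurs in one of its positive tensor powers. The functions of the ratios make the multiplicity infinite. Thus $\mathcal F$ has the form (\ref{normal}).

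In Matrix theory we separate the centre of mass, whose momentum is $p=|p|\hat p$:
\begin{equation}
\cH_n=\C^{256}\otimes L^2(\R^9)\otimes\cH_{\rm rel},\qquad
Q=\frac{|p|}{\sqrt2}\,(\hat p\cdot\Gamma)\gamma+Q^{\rm rel}.
\end{equation}
The matrix $\hat p\cdot\Gamma$ lies in $SO(16)$. Since $S^8$ is simply connected and $Spin(9)$ is connected, it has a continuous covariant lift to $Spin(16)$. Conjugation by this lift removes $\hat p\cdot\Gamma$, a step used for two gravitons in \cite{sz}. On the complement of the kernel of $H_{\rm rel}$ we then apply (\ref{rot}), with $E=p^2/2$, $E'=H_{\rm rel}$ and $\gamma'=Q^{\rm rel}/\sqrt{H_{\rm rel}}$. The result is $Q_\alpha=\gamma_\alpha\sqrt H$, where $H=p^2/2+H_{\rm rel}$ acts on $L^2(\R^9)\otimes\cH_{\rm rel}$.

For an irreducible representation $V$ of $Spin(9)$, let $\cK_V$ be its multiplicity space in $L^2(S^8)\otimes\cH_{\rm rel}$. In the corresponding sector we trade $p^2/2$ for the total energy $E$. Then $H$ is multiplication by $E$ in a direct integral with Lebesgue measure. The fibre at $E$ is the spectral subspace $H_{\rm rel}<E$ of $\cK_V$. By spectral multiplicity theory, (\ref{normal}) follows if this subspace is infinite dimensional for all $E>0$ and all $V$. It is therefore enough to find an orthonormal sequence in $\cK_V$ along which $\langle H_{\rm rel}\rangle\to0$.

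We use the standard Born-Oppenheimer states along the flat directions \cite{dwln,bo}. Let $\mathcal C$ be the cone of traceless diagonal configurations $x$ with $|x_1|<\dots<|x_n|$. Near a compact subset of $\mathcal C$ every configuration is gauge equivalent to $x+Y$, with $Y$ off-diagonal and $x_{il}\cdot Y_{il}=0$. This form is unique up to the diagonal torus.

For each pair $i<l$ there are sixteen real oscillators of frequency $|x_{il}|$, and sixteen complex fermions of which eight have negative energy. Their joint ground state $\chi_x$ has energy $8|x_{il}|-8|x_{il}|=0$ for each pair. It is neutral under the torus because the fermion levels are half filled. These ground states form a $Spin(9)$ equivariant line bundle over $\mathcal C$. We tensor it with the space $(\C^{256})^{\otimes(n-1)}$ of the diagonal fermions, and take a smooth section $\eta(\hat p,x)$ with compact support in $S^8\times\mathcal C$. For large $R$ it defines a gauge singlet
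\begin{equation}
\Psi_R=\eta(\hat p,x/R)\,\chi_x(Y),
\end{equation}
which we cut off smoothly where $|Y|$ is a small fixed multiple of $R$. The cutoff causes only exponentially small errors.

Put $x=Rx'$ and $Y=R^{-1/2}Y'$. The leading part of $Q^{\rm rel}_\alpha$, of order $R^{1/2}$, is the supercharge of the oscillators. On torus invariant states it squares to their Hamiltonian, so it annihilates $\chi_x$. The other terms are of three kinds. There are derivatives with respect to $x$, and there are terms $[Y,Y]\theta$. There are also derivatives along the gauge orbits, which the Gauss law expresses as $O(R^{-1})$ times combinations of $Y\partial_Y$, $Y\partial_x$ and $\theta\theta$. In the primed variables each of these terms is $O(R^{-1})$ on a fixed smooth function with Gaussian decay in $Y'$. Hence
\begin{equation}\label{low}
\langle\Psi_R,H_{\rm rel}\Psi_R\rangle=\|Q^{\rm rel}_1\Psi_R\|^2=O(R^{-2})\,\|\Psi_R\|^2 .
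\end{equation}

It remains to choose $\eta$ in the representation $V$, and here we use $n\geq4$. There is then a point of $S^8\times\mathcal C$ at which $\hat p$ and the $x_i$ span four dimensions. Its stabilizer is $Spin(5)$, which is semisimple and so acts trivially on the line of $\chi_x$. Let $V$ have highest weight $(\lambda_1,\dots,\lambda_4)$, and put $s=0$ for a tensor and $s=\frac12$ for a spinor. The branching rules from $Spin(9)$ down to $Spin(5)$ allow the chain
\[
(\lambda_1,\lambda_2,\lambda_3,\lambda_4)\to(\lambda_2,\lambda_3,\lambda_4,s)\to(\lambda_3,\lambda_4,s)\to(\lambda_4,s,s)\to(s,s).
\]
So $V$ contains the ${\bf 1}$ or the ${\bf 4}$ of $Spin(5)$. By the same rule $\C^{256}$ contains both, and hence so does the fibre.

By Frobenius reciprocity $V$ occurs among the sections over the orbit of this point. We extend these sections with compact support and average the extension over $Spin(9)$. This gives a copy of $V$ made of sections $\eta$, and the map $\eta\mapsto\Psi_R$ is equivariant. For a rapidly increasing sequence of $R$ the supports are disjoint. With (\ref{low}) this provides the required orthonormal sequence and proves III.

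\section{Discussion and Conclusions}

Transporting the generators from $\mathcal F$ gives a unitary representation of the $OSp(16/2,R)$ superalgebra on the whole Hilbert space of Matrix theory. It extends the physical supersymmetry and rotation algebra, and all its states are obtained by tensoring singletons. The equivalence is a spectral one, however. It is far from unique, it uses the continuous momentum of the centre of mass, and it does not distinguish different $n\geq4$. It therefore does not compute correlation functions of the matrices or scattering amplitudes. In this it resembles the non-local maps of conformal many-body systems to free particles \cite{gal}. Results I and II show that one cannot replace it by a polynomial realization.

Several questions lie outside our proofs. We work at fixed $n$, so we do not address the further suggestion of \cite{gm} that the compact generator of $Sp(2,R)$ measures longitudinal momentum. We make no claim about III for $n=2,3$. At finite $n$ we have not classified the conserved charges of weight above $n-1$, among which is the fermion parity. Finally, I and II do not restrict symmetries that are non-polynomial, or that hold only on a low energy subspace. They are thus compatible with the generalized conformal symmetry of \cite{gen}, and with the asymptotic symmetries expected in the M-theory limit \cite{tw}.

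In conclusion, Matrix theory is exactly equivalent to a theory of $OSp(16/2,R)$ singletons for every $n\geq4$. For no $n\geq2$ can its dilatation generator be a polynomial in the matrices. At large $n$ its polynomial symmetries are generated by the super-Galilei algebra alone.

\begin{thebibliography}{99}
\bibitem{dirac} P. A. M. Dirac, J. Math. Phys. 4 (1963) 901.
\bibitem{ff} M. Flato and C. Fronsdal, Lett. Math. Phys. 2 (1978) 421.
\bibitem{cm} S. Coleman and J. Mandula, Phys. Rev. 159 (1967) 1251; R. Haag, J. {\L}opusza\'nski and M. Sohnius, Nucl. Phys. B88 (1975) 257.
\bibitem{dwhn} B. de Wit, J. Hoppe and H. Nicolai, Nucl. Phys. B305 (1988) 545.
\bibitem{dwln} B. de Wit, M. L\"uscher and H. Nicolai, Nucl. Phys. B320 (1989) 135.
\bibitem{bfss} T. Banks, W. Fischler, S. H. Shenker and L. Susskind, Phys. Rev. D55 (1997) 5112.
\bibitem{gm} M. G\"unaydin and D. Minic, {\it Singletons, Doubletons and M-theory}, hep-th/9802047.
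\bibitem{gen} N. Itzhaki, J. Maldacena, J. Sonnenschein and S. Yankielowicz, Phys. Rev. D58 (1998) 046004; A. Jevicki and T. Yoneya, Nucl. Phys. B535 (1998) 335; A. Biggs and J. Maldacena, arXiv:2303.09974.
\bibitem{osp} N. B. Copland, S. M. Ko and J.-H. Park, arXiv:1205.3869; T. Okazaki, arXiv:1410.8180.
\bibitem{openai} OpenAI, {\it The unique threshold bound state of the $SU(N)$ BFSS model} and {\it Positive eigenvalues of the relative $SU(2)$ BFSS Hamiltonian}, preprints (2026), github.com/openai/math.
\bibitem{qi} M. Qi, arXiv:2611.31649.
\bibitem{mov} M. Movshev, hep-th/0509119.
\bibitem{hs} E. Herscovich and A. Solotar, arXiv:0906.2576.
\bibitem{ms} M. Movshev, hep-th/0601010; M. Movshev and A. Schwarz, arXiv:0910.0620.
\bibitem{gst} M. G\"unaydin, G. Sierra and P. K. Townsend, Nucl. Phys. B274 (1986) 429.
\bibitem{ks} K. Kamimura and M. Sakaguchi, hep-th/0301083.
\bibitem{chernoff} P. R. Chernoff, J. Funct. Anal. 12 (1973) 401.
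\bibitem{moment} G. W. Schwarz, Ann. Sci. \'Ec. Norm. Sup. 28 (1995) 253; W. Crawley-Boevey, Compositio Math. 126 (2001) 257.
\bibitem{procesi} C. Procesi, Adv. Math. 19 (1976) 306; Yu. P. Razmyslov, Math. USSR Izv. 8 (1974) 727.
\bibitem{rs} A. A. Rosly and K. G. Selivanov, Phys. Lett. B399 (1997) 135.
\bibitem{blpw} T. Braden, A. Licata, N. Proudfoot and B. Webster, Ast\'erisque 384 (2016) 75.
\bibitem{simon} B. Simon, Ann. Phys. 146 (1983) 209; M. L\"uscher, Nucl. Phys. B219 (1983) 233.
\bibitem{agmon} S. Agmon, {\it Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations}, Princeton University Press (1982).
\bibitem{sz} S. Sanjurjo and T. Zikopoulos, arXiv:2611.17325. This work also argues that $Spin(9)$ selection rules cease to protect excited $SU(n)$ bound states for $n\geq5$.
\bibitem{bo} M. B. Halpern and C. Schwartz, Int. J. Mod. Phys. A13 (1998) 4367; A. Konechny, JHEP 10 (1998) 018.
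\bibitem{gal} A. Galajinsky and I. Masterov, arXiv:0902.2910.
\bibitem{tw} A. Tropper and T. Wang, arXiv:2303.14200.
\end{thebibliography}
\end{document}
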